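\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Rational ellipticity in cohomogeneity three]{Rational ellipticity in cohomogeneity three via equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Khalili Samani and Radeschi: positive curvature and an isometric cohomogeneity-three action with boundaryless orbit space force a closed, simply connected manifold to be rationally elliptic. The proof computes the rational equivariant cohomology ring, which turns out to depend only on the number of singular orbits.
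\end{abstract}

\maketitle

\section{Introduction}

A closed, simply connected manifold $M$ is \emph{rationally elliptic} if $\sum_{j\geq 2}\dim \pi_j(M)\otimes\Q<\infty$. The Bott--Grove--Halperin conjecture predicts that non-negative sectional curvature implies this property, and much of the evidence comes from manifolds with small orbit spaces. No curvature assumption is needed for homogeneous spaces, by Serre \cite{Ser53}, or in cohomogeneity one, by Grove and Halperin \cite{GH87}. Grove, Wilking, and Yeager \cite{GWY19} settled cohomogeneity two under almost non-negative curvature. In cohomogeneity three, Khalili Samani and Radeschi first treated infinitesimally polar actions in non-negative curvature \cite{KR24}, and then obtained the following result \cite[Theorem A]{KR25}.

\begin{maintheorem}\label{T:main}
Let a compact Lie group $G$ act isometrically, with cohomogeneity three, on a closed, simply connected Riemannian manifold $M$ of positive sectional curvature. If $\partial(M/G)=\emptyset$, then $M$ is rationally elliptic.
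\end{maintheorem}

\begin{remark}
The group may be any closed subgroup of the isometry group, connected or not. The proof below includes the case where $M/G$ is an orbifold, which \cite{KR25} takes from \cite{KR24}.
\end{remark}

The proof in \cite{KR25} uses branched covers to reduce the singular set of $M/G$ to eighteen types of labeled graphs. Some types are handled by restricting $G$ and computing $H^*(M;\Q)$ in each possible dimension, and the others by double disk bundle decompositions, which require unknotting arguments.

Our proof replaces $M$ by its Borel construction $M_G$. The two spaces differ by the fiber $G$, so it suffices to show that $M_G$ has finite-dimensional rational homotopy. Finite isotropy groups are invisible in the rational cohomology of $M_G$, so the edges of the graph, their weights, and their knotting play no role. What remains is the number $k$ of orbits with infinite isotropy. Positive curvature gives $k\leq 3$, and one long exact sequence shows that for $k=0,1,2,3$ the ring $H^*(M_G;\Q)$ is, respectively,
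\[
H^*(S^3;\Q),\qquad \frac{\Q[x,y]}{(y^2-x^3)},\qquad \frac{\Q[x,y]}{(y(y-x^2))},\qquad \frac{\Q[x,y]}{(xy(x-y))}.
\]
Each of these rings forces a minimal model with at most three generators.

Several ingredients come from earlier work. The two geometric inputs, Wilking's Isotropy Lemma \cite{Wil06} and the angle count of Hsiang and Kleiner \cite{HK89}, are also the starting point of \cite{KR25}. Section 3 of that paper already uses the Borel construction, on the complement of two orbits, as a step in computing $H^*(M;\Q)$. The little we need about slices and about the topology of the quotient is known from Straume \cite{Str94} and Bredon \cite[Corollary IV.4.7]{Br72}, and we prove it directly. Equivariant cohomology rings in cohomogeneity one were computed in \cite{CGHM19}, and the passage from a complete intersection to a finite model is classical (see \cite[Proposition 13.1]{GHS09}). For $\mathrm{SO}(3)$ and $\mathrm{SU}(2)$ in dimension six, Gao and Liu \cite[Section 2]{GL26} found a hyperplane description of $H^2(M;\Q)$ resembling the degree-two part of Proposition \ref{P:ring}, using Theorem \ref{T:main} as an input. The contribution here is the computation of the whole equivariant ring, and its use in place of the classification.

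Section \ref{S:prelim} fixes notation and states the results we quote. Sections \ref{S:homotopy} and \ref{S:cohomology} establish a criterion for rational ellipticity that involves no curvature. Section \ref{S:singular} verifies its hypothesis in positive curvature, and Section \ref{S:proof} completes the proof.

\section{Preliminaries}\label{S:prelim}

\subsection{Group actions and their quotients}

All groups are compact Lie groups acting by isometries, and $G^0$ is the identity component of $G$. For a point $p$ of a closed, connected $G$-manifold $M$, we write $G_p$ for the isotropy group, $V_p$ for the normal space to the orbit, and $S(V_p)$ and $D(V_p)$ for its unit sphere and disk. By the Slice Theorem, the orbit has a closed tubular neighborhood $G\times_{G_p}D(V_p)$, in which the isotropy group of $[e,v]$ is $(G_p)_v$. If the cohomogeneity is $c$ and the principal isotropy groups are finite, then $\dim M=\dim G+c$, and so
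\begin{equation}\label{E:dim}
\dim V_p=\dim G_p+c.
\end{equation}

The quotient $M/G$ is an Alexandrov space, whose space of directions at the image of $p$ is $S(V_p)/G_p$. Its boundary is the closure of the codimension-one strata. A one-dimensional quotient has empty boundary exactly when it is a circle, and a higher-dimensional one exactly when all its spaces of directions have empty boundary. See \cite{Br72,BBI01,Gro02} for this material.

\subsection{Positive curvature}

Suppose that $M$ is closed and positively curved. We use two facts.
\begin{enumerate}
\item[(C1)] If the action is effective and not transitive, and $\partial(M/G)=\emptyset$, then the principal isotropy group is trivial.
\item[(C2)] A triangle of minimizing geodesics in $M/G$, with distinct vertices and all angles less than $\pi$, has angle sum greater than $\pi$.
\end{enumerate}
The first is a case of Wilking's Isotropy Lemma \cite{Wil06}, which says that each nontrivial irreducible summand of the isotropy representation of a principal orbit $G/P$ also occurs in that of $K/P$, for the isotropy group $K$ of some boundary face. If there is no face, then $P$ acts trivially on the whole tangent space and hence on $M$. The second is Toponogov's theorem \cite[Chapter 10]{BBI01}, since $M/G$ has curvature bounded below by a positive constant.

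\subsection{The Borel construction}

Cohomology always has rational coefficients. For a $G$-space $Z$, put $Z_G=EG\times_GZ$ and $H^*_G(Z)=H^*(Z_G)$. The following facts are standard (see \cite{Hs75}).
\begin{enumerate}
\item[(B1)] If $Z$ is a compact $G$-manifold, possibly with boundary, and all isotropy groups are finite, then $Z_G\to Z/G$ induces isomorphisms $H^*(Z/G)\cong H^*_G(Z)$ and $H^*(Z/G,\partial Z/G)\cong H^*_G(Z,\partial Z)$.
\item[(B2)] For a closed subgroup $K\subseteq G$ and a $K$-space $Z$, one has $(G\times_KZ)_G\simeq Z_K$.
\item[(B3)] If $T$ is a maximal torus of $K$, the maps $H^*(BK)\to H^*(BK^0)\to H^*(BT)$ are injective.
\item[(B4)] If $G$ is connected and $Z$ is simply connected, then $Z_G$ is simply connected.
\end{enumerate}

\part{A criterion for rational ellipticity}

\section{Rational homotopy theory}\label{S:homotopy}

\begin{lemma}\label{L:model}
Let a connected group $G$ act on a closed, simply connected manifold $M$. Suppose that the graded algebra $H^*_G(M)$ is either $H^*(S^3)$ or $\Q[x,y]/(f)$, where $x,y$ have positive even degrees and $f\neq0$ is homogeneous with no constant or linear terms. Then $M$ is rationally elliptic.
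\end{lemma}

\begin{proof}
We write down the minimal model of $M_G$. In the first case it is the exterior algebra on one generator of degree three. In the second, choose cocycles $\xi,\eta$ in Sullivan's algebra $A_{PL}(M_G)$ representing $x,y$, and choose $\zeta$ with $d\zeta=f(\xi,\eta)$. Sending $x,y,z$ to $\xi,\eta,\zeta$ defines a morphism
\[
\big(\Lambda(x,y,z),\ dx=dy=0,\ dz=f\big)\longrightarrow A_{PL}(M_G).
\]
Since $f$ is not a zero divisor in $\Q[x,y]$, the left side has cohomology $\Q[x,y]/(f)$. The morphism is therefore a quasi-isomorphism, and the left side is the minimal model.

The space $M_G$ is simply connected by (B4) and has cohomology of finite type, so the generators of its minimal model are dual to $\pi_*(M_G)\otimes\Q$ \cite[Theorem 15.11]{FHT01}. Thus $\pi_*(M_G)\otimes\Q$ is finite dimensional, as is $\pi_*(G)\otimes\Q$ \cite{Ser53}. The homotopy sequence of the bundle $G\to EG\times M\to M_G$ gives the result.
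\end{proof}

\begin{definition}
Let $t$ have degree two. For $k\geq1$, let $A_k$ be the graded subalgebra of the direct product $\Q[t]^k$ given by
\[
A_k=\big\{(g_1,\dots,g_k)\ :\ g_1(0)=\dots=g_k(0),\quad g_1'(0)+\dots+g_k'(0)=0\big\}.
\]
\end{definition}

Thus $A_k$ consists of the constants in degree $0$, the tuples $(c_1t,\dots,c_kt)$ with $\sum c_i=0$ in degree $2$, and all tuples in degrees $4,6,8,\dots$.

\begin{lemma}\label{L:algebra}
For $k=1,2,3$ one has $A_k\cong\Q[x,y]/(f)$, with the following generators and relation:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
k& x& y& f\\ \hline
1& t^2& t^3& y^2-x^3\\
2& (t,-t)& (t^2,0)& y(y-x^2)\\
3& (t,0,-t)& (0,t,-t)& xy(x-y)
\end{array}
\]
\end{lemma}

\begin{proof}
The listed elements of degree two span that degree. For $j\geq2$, degree $2j$ is spanned by a monomial in $x,y$ if $k=1$, by $x^j$ and $x^{j-2}y$ if $k=2$, and by $x^j$, $y^j$, and $x^{j-1}y$ if $k=3$. Hence $\Q[x,y]\to A_k$ is onto. Its kernel is the intersection of the kernels of the $k$ components $\Q[x,y]\to\Q[t]$. In the three cases this is $(y^2-x^3)$, $(y-x^2)\cap(y)$, and $(y)\cap(x)\cap(x-y)$, which equals $(f)$.
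\end{proof}

\section{The equivariant cohomology ring}\label{S:cohomology}

Throughout this section we make the following assumptions:
\begin{enumerate}
\item $G$ is connected and acts with cohomogeneity three on a closed, simply connected manifold $M$.
\item Only finitely many orbits have infinite isotropy groups.
\end{enumerate}
Call these orbits \emph{singular}, and list them as $G\cdot p_1,\dots,G\cdot p_k$, where $k\geq0$. Put $K_i=G_{p_i}$, $V_i=V_{p_i}$, and $\Sigma_i=S(V_i)/K_i$. By (2) and \eqref{E:dim}, the group $K_i$ acts on $S(V_i)$ with finite isotropy groups, and $\dim V_i\geq4$. Choose disjoint closed tubes $U_i=G\times_{K_i}D(V_i)$ around the singular orbits, and set
\[
U=U_1\cup\dots\cup U_k,\qquad N=M\setminus\operatorname{int}U,\qquad Y=N/G.
\]

\begin{lemma}\label{L:Y}
The space $Y$ is a compact, connected, orientable $3$-manifold with boundary components $\Sigma_1,\dots,\Sigma_k$, and $H^1(Y)=0$. Consequently $H^2(Y,\partial Y)=0$, $H^3(Y,\partial Y)\cong\Q$, and each connecting map $H^2(\Sigma_i)\to H^3(Y,\partial Y)$ is an isomorphism.
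\end{lemma}

\begin{proof}
The singular orbits have codimension at least four, so their complement is connected and simply connected, and so is its deformation retract $N$. By (B1) and (B4), $H^1(Y)=H^1_G(N)=0$.

The normal spaces $V_p$, for $p\in N$, form a $G$-vector bundle of rank three. It is orientable because $N$ is simply connected, and $G$ preserves the orientation because it is connected. The slices therefore give coherently oriented charts $\R^3/\Gamma$ for the interior of $Y$, with $\Gamma\subset\mathrm{SO}(3)$ finite. Each chart is the cone over $S^2/\Gamma\cong S^2$, hence homeomorphic to $\R^3$. At a point of $\partial N$, the group $\Gamma$ fixes the normal direction to $\partial N$. The chart there is a half-space modulo rotations about this direction, which is again a half-space. Thus $Y$ is an oriented manifold with boundary components $\partial U_i/G=\Sigma_i$. The last sentence of the lemma follows from Poincar\'e--Lefschetz duality.
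\end{proof}

\begin{lemma}\label{L:tube}
For each $i$, the ring $H^*_G(U_i)=H^*(BK_i)$ is a polynomial ring $\Q[t_i]$ with $\deg t_i=2$, and the restriction $H^2_G(U_i)\to H^2_G(\partial U_i)=H^2(\Sigma_i)$ is an isomorphism. Moreover, $K_i^0$ is a circle and $\dim V_i=4$.
\end{lemma}

\begin{proof}
We drop the index $i$. By (B2), the restriction is induced by the bundle projection $S(V)_K\to BK$. Its fiber $S(V)$ is $2$-connected, so it is an isomorphism on $H^2$. By (B1) and Lemma \ref{L:Y}, $H^2(BK)\cong H^2(\Sigma)\cong\Q$.

Let $T$ be a maximal torus of $K$. A unit vector in a $T$-irreducible subspace of $V$ is fixed by a subgroup of codimension at most one in $T$. This subgroup is finite, so $T$ is a circle. By (B3), $H^*(BK)$ is a subring of $H^*(BT)=\Q[t]$. It is nonzero in degree two, so it is all of $\Q[t]$. Also $H^2(BK^0)\neq0$ by (B3), which rules out $K^0=\mathrm{SU}(2)$ and $K^0=\mathrm{SO}(3)$. Hence $K^0=T$, and $\dim V=4$ by \eqref{E:dim}.
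\end{proof}

\begin{proposition}\label{P:ring}
The graded algebra $H^*_G(M)$ is isomorphic to $H^*(S^3)$ if $k=0$, and to $A_k$ if $k\geq1$.
\end{proposition}

\begin{proof}
If $k=0$, then $H^*_G(M)=H^*(Y)=H^*(S^3)$ by (B1) and Lemma \ref{L:Y}. Let $k\geq1$, and consider the ring homomorphism
\[
\rho:H^*_G(M)\longrightarrow H^*_G(U)=\Q[t_1]\times\dots\times\Q[t_k].
\]
By (B4), $\rho$ maps $H^0_G(M)$ isomorphically onto the constants, and $H^1_G(M)=0$.

Excision and (B1) give $H^j_G(M,U)\cong H^j(Y,\partial Y)$. This group is $\Q$ for $j=3$, and it vanishes for $j=2$ and $j\geq4$. The long exact sequence of the pair $(M,U)$ therefore shows that $\rho$ is an isomorphism in all degrees $j\geq4$, and that
\[
0\longrightarrow H^2_G(M)\stackrel{\rho}{\longrightarrow}\Q t_1\oplus\dots\oplus\Q t_k\stackrel{\delta}{\longrightarrow}\Q\longrightarrow H^3_G(M)\longrightarrow0
\]
is exact. On the $i$th summand, $\delta$ is the composition $H^2_G(U_i)\to H^2(\Sigma_i)\to H^3(Y,\partial Y)$, which is an isomorphism by Lemmas \ref{L:Y} and \ref{L:tube}. Rescale each $t_i$ so that $\delta(t_i)=1$. Then $H^3_G(M)=0$, and $\rho$ maps $H^2_G(M)$ isomorphically onto $\{\sum c_it_i:\sum c_i=0\}$. Thus $\rho$ is injective with image $A_k$.
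\end{proof}

Together with Lemmas \ref{L:model} and \ref{L:algebra}, this proves our criterion.

\begin{corollary}\label{C:criterion}
Let a compact, connected Lie group act with cohomogeneity three on a closed, simply connected manifold $M$. If at most three orbits have infinite isotropy groups, then $M$ is rationally elliptic.\qed
\end{corollary}

\part{Applying the criterion in positive curvature}

\section{The singular orbits}\label{S:singular}

In this section, $M$ and $G$ are as in Theorem \ref{T:main}, with $G$ connected and acting effectively.

\begin{lemma}\label{L:finite}
Only finitely many orbits have infinite isotropy groups.
\end{lemma}

\begin{proof}
Fix $p\in M$ and put $K=G_p$. By (C1), $K$ acts on $S(V_p)$ with trivial principal isotropy, and the quotient is two-dimensional without boundary. Take $v\in S(V_p)$, and let $W$ be the normal space to $K\cdot v$ in $S(V_p)$. Then $\dim W=\dim K_v+2$ by \eqref{E:dim}, and the space of directions $S(W)/K_v$ is a circle.

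A cohomogeneity-one action whose quotient is a circle has only principal orbits, so $S(W)$ is a fiber bundle over a circle with compact fiber. The homotopy sequence shows that $\pi_1(S(W))$ is infinite. Hence $\dim W=2$, and $K_v$ is finite.

Thus, in a tube around $G\cdot p$, only the central orbit can have infinite isotropy groups. Finitely many such tubes cover $M$.
\end{proof}

Section \ref{S:cohomology} now applies, and we keep its notation. The next argument is that of Hsiang and Kleiner \cite{HK89}.

\begin{lemma}\label{L:three}
There are at most three singular orbits.
\end{lemma}

\begin{proof}
We first show that each $\Sigma_i$ is the image of the round sphere $S^2(\frac12)$ of radius $\frac12$ under a $1$-Lipschitz map. By Lemma \ref{L:tube}, $K_i^0$ is a circle acting on $V_i=\R^4$, and it fixes no unit vector. After dividing by the kernel, it acts on $V_i=\C^2$ with coprime weights $a,b\geq1$. Write the points of $S^3$ as $(e^{\mathrm{i}\alpha}\cos r,\,e^{\mathrm{i}\beta}\sin r)$ with $0\leq r\leq\pi/2$. The orbits are parametrized by $r$ and $\varphi=b\alpha-a\beta\in\R/2\pi\Z$, where $\varphi$ is omitted at the two endpoints. The gradients of $r$ and $\varphi$ are orthogonal, $|\nabla r|=1$, and
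\[
|\nabla\varphi|^2=\frac{b^2}{\cos^2r}+\frac{a^2}{\sin^2r}\geq\frac{4}{\sin^22r}.
\]
The quotient metric $dr^2+|\nabla\varphi|^{-2}d\varphi^2$ is therefore at most $dr^2+\frac14\sin^2(2r)\,d\varphi^2$, which is the metric of $S^2(\frac12)$. This gives $1$-Lipschitz surjections $S^2(\frac12)\to S^3/K_i^0\to\Sigma_i$. In particular, $\Sigma_i$ has diameter at most $\pi/2$, and the three distances between any three of its points add up to at most $\pi$.

Suppose that $k\geq4$. Join the images of $p_1,\dots,p_4$ in $M/G$ pairwise by minimizing geodesics, forming four triangles with twelve angles in all. The three angles at each vertex are the distances between three points of $\Sigma_i$, so the twelve angles add up to at most $4\pi$. But each angle is at most $\pi/2$, so by (C2) each triangle has angle sum greater than $\pi$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

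Dividing by the ineffective kernel, we may assume that the action is effective. Passing to $G^0$ changes neither the cohomogeneity nor the normal spaces $V_p$, and it creates no boundary. Indeed, if $p$ lay over a codimension-one stratum of $M/G^0$, then $V_p/(G^0)_p$ would be the half-space $\R^2\times[0,\infty)$. The tangent cone $V_p/G_p$ of $M/G$ is its quotient by a finite group $F$ of isometries, so it would be $(\R^2/F)\times[0,\infty)$, which has boundary.

We may therefore assume that $G$ is connected. By Lemmas \ref{L:finite} and \ref{L:three}, at most three orbits have infinite isotropy groups, and Corollary \ref{C:criterion} shows that $M$ is rationally elliptic.\qed

\begin{thebibliography}{CGHM19}

\bibitem[Br72]{Br72}
G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, New York, 1972.

\bibitem[BBI01]{BBI01}
D. Burago, Y. Burago, S. Ivanov, \emph{A Course in Metric Geometry}, American Mathematical Society, Providence, 2001.

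\bibitem[CGHM19]{CGHM19}
J. D. Carlson, O. Goertsches, C. He, A.-L. Mare, \emph{The equivariant cohomology ring of a cohomogeneity-one action}, Geom. Dedicata {\bf 203} (2019), 205--223.

\bibitem[FHT01]{FHT01}
Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[GL26]{GL26}
M. Gao, Y. Liu, \emph{Orbit stratifications and smooth topology of positively curved six-manifolds with rank-one nonabelian symmetry}, arXiv:2610.14582.

\bibitem[GHS09]{GHS09}
J. P. C. Greenlees, K. Hess, S. Shamir, \emph{Complete intersections and rational homotopy theory}, arXiv:0906.3247.

\bibitem[Gro02]{Gro02}
K. Grove, \emph{Geometry of, and via, symmetries}, in: Conformal, Riemannian and Lagrangian Geometry, Univ. Lecture Ser. 27, American Mathematical Society, Providence, 2002.

\bibitem[GH87]{GH87}
K. Grove, S. Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. {\bf 26} (1987), 429--459.

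\bibitem[GWY19]{GWY19}
K. Grove, B. Wilking, J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier {\bf 69} (2019), 2921--2939.

\bibitem[Hs75]{Hs75}
W.-Y. Hsiang, \emph{Cohomology Theory of Topological Transformation Groups}, Springer, 1975.

\bibitem[HK89]{HK89}
W.-Y. Hsiang, B. Kleiner, \emph{On the topology of positively curved $4$-manifolds with symmetry}, J. Differential Geom. {\bf 29} (1989), 615--621.

\bibitem[KR24]{KR24}
E. Khalili Samani, M. Radeschi, \emph{Rational ellipticity of $G$-manifolds from their quotients}, arXiv:2312.08202.

\bibitem[KR25]{KR25}
E. Khalili Samani, M. Radeschi, \emph{Positive curvature and rational ellipticity in cohomogeneity three}, arXiv:2505.22577.

\bibitem[Ser53]{Ser53}
J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. {\bf 58} (1953), 258--294.

\bibitem[Str94]{Str94}
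E. Straume, \emph{On the invariant theory and geometry of compact linear groups of cohomogeneity $\leq3$}, Differential Geom. Appl. {\bf 4} (1994), 1--23.

\bibitem[Wil06]{Wil06}
B. Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. {\bf 163} (2006), 607--668.

\end{thebibliography}

\end{document}
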